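\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Packing and homogenization of interior spikes]{Sharp packing bound, homogenization and crystallization of interior spikes for the Lin-Ni-Takagi problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Neumann problem
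\[
\ve^2\Delta u-u+u^p=0,\quad u>0\quad\mbox{in }\Omega,\qquad \frac{\partial u}{\partial\nu}=0\quad\mbox{on }\partial\Omega,
\]
in a smooth bounded domain of $\R^n$, with $p$ subcritical. Ao, Wei and Zeng found solutions with $k$ interior spikes for every $k\le\delta(\Omega,n,p)\ve^{-n}$. They conjectured that the spikes approach a sphere packing and that the energy measure homogenizes. For every $k\le\delta(n,p)|\Omega|\ve^{-n}$ we obtain a solution whose $k$ spikes are almost as far apart as $k$ points of $\Omega$ can be. This identifies the sphere packing density as the asymptotically sharp constant in the bound on $k$. We then prove that the energy measure converges to a multiple of Lebesgue measure, also when $k$ has the maximal order $\ve^{-n}$. For $n\ge3$ this requires the limiting density of spikes to avoid a thin exceptional set. For $n=2$ there is no exception, and at positive density the solutions converge locally to a hexagonal periodic solution.
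\end{abstract}

\maketitle

\section{Introduction and statement of main results}

This paper deals with the Lin-Ni-Takagi problem
\begin{equation}\label{p}
\ve^2\Delta u-u+u^p=0,\quad u>0\quad\mbox{in }\Omega,\qquad \frac{\partial u}{\partial\nu}=0\quad\mbox{on }\partial\Omega .
\end{equation}
Here $\Omega\subset\R^n$, $n\ge2$, is a smooth bounded domain with outer normal $\nu$, and $p>1$, with $p<\frac{n+2}{n-2}$ if $n\ge3$. Solutions of \eqref{p} describe stationary patterns in the Keller-Segel and Gierer-Meinhardt models; see \cite{LNT}.

\medskip

Least energy solutions were found in \cite{LNT}, and Ni and Takagi \cite{NT,NT1} showed that they have a single boundary spike for small $\ve$. For each fixed $k$, Gui and Wei \cite{GW} constructed solutions with $k$ interior spikes, which approach the centers of an optimal packing of $k$ equal balls in $\Omega$. Lin, Ni and Wei \cite{LNW} allowed $k$ to grow like $(\ve|\log\ve|)^{-n}$. Ao, Wei and Zeng \cite{AWZ} removed the logarithm: for small $\ve$ and
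\[
1\le k\le\delta(\Omega,n,p)\,\ve^{-n},
\]
there is a solution with exactly $k$ local maximum points.

\medskip

The order $\ve^{-n}$ is optimal, but two questions remain. The first concerns the constant. In \cite{AWZ} the spikes are kept $R\ve$ apart, with $R$ large, and $k$ is at most a small unspecified multiple of $(R\ve)^{-n}$. The second concerns the shape of the solutions. It is conjectured in \cite[Remark 1.2]{AWZ} that the measure $|\nabla u|^2dx$, suitably scaled, approaches a Lebesgue measure, and that the maximum points approach sphere packing positions. We determine the constant asymptotically as $R\to\infty$. We prove the conjecture for $n=2$, and for $n\ge3$ outside a thin set of densities.

\medskip

As in \cite{GW,LNW,AWZ}, our solutions maximize a reduced energy. Two difficulties arise. First, a nearly optimal packing need not have a hole for one more spike, so the comparison argument of \cite{AWZ} cannot reach the sharp constant. We repack a whole cube instead. Second, when $k\sim\ve^{-n}$ the errors of the reduction do not tend to zero with $\ve$, and they contain interactions among arbitrarily many spikes. To get an exact limit, we show that these errors are local and small in $C^2$, and we keep them in the limiting problem.

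Let $d_n$ be the largest number of points per unit volume in a subset of $\R^n$ with mutual distances at least $1$. Thus $2^{-n}|B_1|d_n$ is the sphere packing density, and $d_2=2/\sqrt3$. Our results are the following.

\begin{theorem}\label{t1}
There are $\delta,C>0$ depending only on $n$ and $p$, and $\ve_0,C_\Omega>0$ depending also on $\Omega$, with the following property. If $0<\ve<\ve_0$ and
\begin{equation}\label{range}
1\le k\le\delta|\Omega|\ve^{-n},
\end{equation}
then \eqref{p} has a solution $u_{\ve,k}$ with exactly $k$ local maximum points $Q_1,\dots,Q_k$, all in $\Omega$. Let $\theta=k\ve^n/|\Omega|$, and let $\ell$ be the least of the numbers $|Q_i-Q_j|$, $i\ne j$, and $2\dist(Q_i,\partial\Omega)$. Then
\begin{equation}\label{sep}
\ell\ge\Big(1-C\theta^{1/n}|\log\theta|-C_\Omega k^{-\frac1{2n}}\Big)\Big(\frac{d_n|\Omega|}{k}\Big)^{1/n}.
\end{equation}
\end{theorem}

Any $k$ points of $\Omega$ satisfy $\ell\le(1+o(1))(d_n|\Omega|/k)^{1/n}$ as $k\to\infty$. So the constant $d_n$ is sharp, and we obtain the following count.

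\begin{corollary}\label{c1}
Let $N(\ve,R)$ be the largest integer such that, for each $1\le k\le N(\ve,R)$, problem \eqref{p} has a solution with exactly $k$ local maximum points, all interior and at mutual distances at least $R\ve$. For $R\ge R_1(n,p)$,
\[
1-C\frac{\log R}{R}\le\liminf_{\ve\to0}\frac{N(\ve,R)(R\ve)^n}{d_n|\Omega|}\le\limsup_{\ve\to0}\frac{N(\ve,R)(R\ve)^n}{d_n|\Omega|}\le1 .
\]
\end{corollary}

In the next two theorems $u_{\ve,k}$ is the solution constructed for Theorem \ref{t1}, and
\begin{equation}\label{lim}
\ve\to0,\qquad k\to\infty,\qquad k\ve^n/|\Omega|\to\theta\in[0,\delta].
\end{equation}

\begin{theorem}\label{t2}
There are a positive continuous function $M$ on $[0,\delta]$ and an open set $\cB\subset(0,\infty)$, both depending only on $n$ and $p$, with
\begin{equation}\label{thin}
|\cB\cap(0,t)|\le Ct^{1+2/n}|\log t|^2\qquad(0<t\le\delta),
\end{equation}
such that the following holds. Every sequence satisfying \eqref{lim} has a subsequence along which
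\begin{equation}\label{hom}
\frac1k\sum_{i=1}^k\delta_{Q_i}\rightharpoonup\mu(x)\frac{dx}{|\Omega|},\qquad
\frac{\ve^{2-n}}{k}|\nabla u_{\ve,k}|^2dx\rightharpoonup M(\theta)\mu(x)\frac{dx}{|\Omega|}
\end{equation}
as measures on $\overline\Omega$. If $\theta\notin\cB$, in particular if $\theta=0$, then $\mu\equiv1$ and the whole sequence converges. If $\theta\in\cB$, then still $\|\mu-1\|_\infty\le C\theta^{2/n}|\log\theta|$.
\end{theorem}

\begin{theorem}\label{t3}
Let $n=2$. Then \eqref{hom} holds with $\mu\equiv1$ for every $\theta\in[0,\delta]$. Moreover, for $\theta>0$ there is a positive solution $U_\theta$ of $\Delta U-U+U^p=0$ in $\R^2$, independent of $\Omega$ and periodic with respect to the hexagonal lattice of density $\theta$, such that for every $T>0$
\begin{equation}\label{cry}
\frac1k\sum_{i=1}^k\ \min_{O\in SO(2)}\ \sup_{|y|\le T,\ Q_i+\ve y\in\Omega}\big|u_{\ve,k}(Q_i+\ve y)-U_\theta(Oy)\big|\to0 .
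\end{equation}
The local maximum points of $U_\theta$ are exactly the lattice points.
\end{theorem}

\begin{remark}
The set $\cB$ consists of the densities at which two optimal arrangements of different densities can coexist. We do not know whether it is empty for $n\ge3$. Nor do we determine the largest $\delta$ in \eqref{range} when no separation of the maxima is required.
\end{remark}

\begin{remark}
Sections 3--5 refine the reduction and the one-step comparison of \cite{LNW,AWZ}. For the Schr\"odinger equation in $\R^n$, Zhang \cite{Z} uses the same projected problem with general weights, and proves locality estimates close to Lemma \ref{local} and a $C^2$ expansion for a bounded number of peaks. The limit in Section 9 is modeled on the thermodynamic limit \cite{Ru}; compare the equidistribution theorem of Hardin and Saff \cite{HS} for Riesz energies, where exact scaling rules out coexistence. Section 10 combines an inequality of Fejes T\'oth \cite{FT} with Theil's idea \cite{Th} of resumming long range interactions onto nearest neighbor bonds. Voronoi cells are also used by Muratov and Simon \cite{MS} for the Coulomb energy.
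\end{remark}

The paper proceeds as follows. Section 2 fixes the notation, and Sections 3 and 4 carry out the reduction. In Section 5 we estimate the energy of one additional spike from both sides. The maximization problem is solved in Section 6, and Theorem \ref{t1} is proved in Section 7. Section 8 contains the $C^2$ expansion of the reduced energy. Theorems \ref{t2} and \ref{t3} are proved in Sections 9 and 10.

\medskip

Positive constants $c,C$ depend only on $n$, $p$ and auxiliary exponents. Dependence on $\Omega$ is shown by a subscript.

\section{Notation and preliminary analysis}

After rescaling, \eqref{p} becomes
\begin{equation}\label{pp}
-\Delta u+u=u^p,\quad u>0\quad\mbox{in }D=\Omega/\ve,\qquad\partial_\nu u=0\quad\mbox{on }\partial D,
\end{equation}
with energy
\[
J(u)=\frac12\int_D(|\nabla u|^2+u^2)-\frac1{p+1}\int_Du_+^{p+1}.
\]
We also allow $D=\R^n$, in which case all boundary terms are absent.

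Let $w$ be the positive radial decaying solution in $\R^n$, and let $K$ be the fundamental solution of $-\Delta+1$. We use the following facts \cite{GNN,Kw,NT1}. One has $w'(r)<0$ for $r>0$ and $w''(0)<0$. For $r\ge1$, each of $w$, $|w'|$, $K$ is comparable to $r^{-\frac{n-1}2}e^{-r}$. The decaying solutions of $-\Delta\phi+\phi=pw^{p-1}\phi$ are the linear combinations of the $\partial_iw$. We write $w_x=w(\cdot-x)$ and denote the energy of $w$ in $\R^n$ by $I$. Pohozaev's identity gives $\int|\nabla w|^2=nI$.

The pair interaction is the radial function $\Psi=w^p*w$, which has bounded derivatives of all orders. It solves $-\Delta\Psi+\Psi=w^p*w^p$, where the right side is positive and $O(e^{-(p+1)r/2})$. By variation of constants, $\Psi$ is a positive multiple of $K$ up to an error which, with two derivatives, is $O(e^{-(1+c)r})$. Hence, for large $r$,
\begin{equation}\label{Psi}
\Psi\asymp r^{-\frac{n-1}2}e^{-r},\qquad(\log\Psi)'=-1+O(r^{-1}),\qquad(\log\Psi)''=O(r^{-2}).
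\end{equation}

A set is \emph{$r$-separated} if its mutual distances are at least $r$.

\begin{lemma}\label{pack}
The largest $r$-separated subset of a cube of side $L$ has between $d_n(L/r)^n$ and $d_n(L/r+1)^n$ points. As $r\ve\to0$, an $r$-separated subset of $\Omega/\ve$ has at most $(1+o(1))d_n|\Omega|(r\ve)^{-n}$ points.
\end{lemma}

\begin{proof}
For the lower bound, average over the translates of a nearly densest packing. For the upper bound, repeat the subset with period $L+r$. For the last statement, cover $\Omega$ by small cubes.
\end{proof}

For a finite set $X\subset D$ put $W=\sum_{x\in X}w_x$ and $d_X=\dist(\cdot,X)$, and let $s(X)$ be the least of the numbers
\begin{equation}\label{sX}
|x-y|\quad(x\ne y\in X),\qquad 2\dist(x,\partial D)-4\quad(x\in X).
\end{equation}
We call $D$ \emph{$R$-flat} if, in each ball of radius $R$ centered on $\partial D$, it is the region above a graph of $C^3$ norm at most $1/R$ in suitable coordinates. This holds for $\R^n$, and for $\Omega/\ve$ when $\ve<\ve_0(\Omega,R)$. We call $X$ \emph{$R$-admissible} if $D$ is $R$-flat and $s(X)\ge R$. Local elliptic estimates are uniform in such domains. Counting points in shells gives, with $s=s(X)$,
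\begin{equation}\label{tail}
\sum_{x\in X,\ |x-z|\ge s/2}(w_x+|\nabla w_x|)(z)\le Ce^{-s/4}.
\end{equation}
This sum omits at most one point of $X$, and none if $z\in\partial D$.

Finally, fix a nonzero, radially nonincreasing $\zeta\in C_c^\infty(B_1)$, and put $Z_x=\nabla\zeta(\cdot-x)$. Then
\begin{equation}\label{kap}
\int w\nabla\zeta=0,\qquad\int\partial_iw\,\partial_j\zeta=\kappa\delta_{ij}\quad\mbox{with }\kappa>0 .
\end{equation}

\section{Linear theory}

Given $f,g$ and vectors $b_x\in\R^n$, we look for a function $\phi$ and vectors $c_x\in\R^n$ with
\begin{equation}\label{lin}
\left\{\begin{array}{l}
-\Delta\phi+\phi-V\phi=f+\sum_{x\in X}c_x\cdot Z_x\quad\mbox{in }D,\\[3pt]
\partial_\nu\phi=g\quad\mbox{on }\partial D,\qquad\int\phi Z_x=b_x\quad(x\in X).
\end{array}\right.
\end{equation}
A \emph{$\sigma$-weight} is a positive function $\omega$ on $\R^n$ such that $\log\omega$ is $\sigma$-Lipschitz. Put $\|f\|_\omega=\sup|f|/\omega$ and $\|b\|_\omega=\max|b_x|/\omega(x)$.

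\begin{proposition}\label{plin}
For $0<\sigma<1$ there are $R,\tau,C>0$ with the following property. If $X$ is $R$-admissible (possibly empty), $\|V-pW^{p-1}\|_\infty\le\tau$, and $\omega$ is a $\sigma$-weight, then every bounded weak solution of \eqref{lin} satisfies
\begin{equation}\label{est}
\|\phi\|_\omega+\|c\|_\omega\le C\big(\|f\|_\omega+\|g\|_\omega+\|b\|_\omega\big).
\end{equation}
If in addition $D$ is bounded or $V\to0$ at infinity, then \eqref{lin} has a unique bounded solution for all bounded data.
\end{proposition}

\begin{proof}
For $t>0$ the function $\omega+t$ is also a $\sigma$-weight, so we may assume that the left side of \eqref{est} is finite. Suppose that along a sequence with $R\to\infty$ and $\tau\to0$ the left side equals $1$, while the norms of the data tend to $0$. Choose $z$ with $|\phi(z)|\ge\omega(z)/3$, or $z\in X$ with $|c_z|\ge\omega(z)/3$. Translate $z$ to $0$ and normalize so that $\omega(0)=1$.

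Along a subsequence, $D$ tends to $\R^n$ or a half-space, and $\phi$ converges locally uniformly to a function $\phi_\infty$ with $|\phi_\infty|\le e^{\sigma|\cdot|}$. If $d_X(0)\to\infty$, then $-\Delta\phi_\infty+\phi_\infty=0$ in $\R^n$, after an even reflection if needed. As $\sigma<1$, this forces $\phi_\infty=0$, a contradiction.

Otherwise exactly one point of $X$ has a finite limit $x$, and the limiting domain is $\R^n$. Then
\[
\phi_\infty=K*(pw_x^{p-1}\phi_\infty+c_\infty\cdot Z_x),\qquad\int\phi_\infty Z_x=0 .
\]
Iterating the first identity shows that $\phi_\infty$ decays exponentially. Testing with $\nabla w_x$ and using \eqref{kap} gives $c_\infty=0$. The nondegeneracy of $w$ and \eqref{kap} then give $\phi_\infty=0$, again a contradiction. Existence follows from \eqref{est} with $\omega=1$ and the Fredholm alternative.
\end{proof}

\section{The nonlinear projected problem}

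We now solve
\begin{equation}\label{proj}
\left\{\begin{array}{l}
-\Delta u+u=u_+^p+\sum_{x\in X}c_x\cdot Z_x\quad\mbox{in }D,\\[3pt]
\partial_\nu u=0\quad\mbox{on }\partial D,\qquad\int uZ_x=0\quad(x\in X).
\end{array}\right.
\end{equation}

\begin{proposition}\label{pnl}
There is $\tau_0>0$ such that, for large $R$ and $R$-admissible $X$, problem \eqref{proj} has a unique solution $(u_X,c)$ with $\|u_X-W\|_\infty\le\tau_0$. It is $C^1$ in $X$, $u_X>0$ if $X\neq\emptyset$, and
\begin{equation}\label{small}
\|u_X-W\|_\infty+\max|c_x|\le Ce^{-s(X)/4},\qquad\Big|\sum c_x\cdot Z_x\Big|\le\frac12u_X^p .
\end{equation}
If $0<\sigma<1$ and $R\ge R(\sigma)$, then also
\begin{equation}\label{decay}
u_X+|\nabla u_X|\le Ce^{-\sigma d_X}.
\end{equation}
\end{proposition}

\begin{proof}
With $u=W+\phi$, problem \eqref{proj} is \eqref{lin} with $V=pW^{p-1}$ and
\[
f=W^p-\sum w_x^p+N(\phi),\qquad g=-\partial_\nu W,\qquad b_x=-\int WZ_x,
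\]
where $N(\phi)=(W+\phi)_+^p-W^p-pW^{p-1}\phi$. By \eqref{tail} and \eqref{kap}, the data other than $N(\phi)$ are $O(e^{-s(X)/4})$. On the ball $\|\phi\|_\infty\le\tau_0$, the map $N$ has Lipschitz constant $O(\tau_0^{\min(1,p-1)})$. Proposition \ref{plin} and the contraction principle give existence, uniqueness and the first bound in \eqref{small}.

Since $u\ge c$ on the supports of the $Z_x$, we have $|\sum c_x\cdot Z_x|\le\frac12u_+^p$. Thus $-\Delta u+u\ge0$, and $u>0$.

For \eqref{decay}, fix $T$ so large that $V=u^{p-1}1_{\{d_X>T\}}$ is small. Then $-\Delta u+u-Vu$ is bounded and supported in $\{d_X\le T\}$. Apply Proposition \ref{plin} with the empty configuration and $\omega=e^{-\sigma d_X}$, and then the local gradient estimate. Finally, the linearization of \eqref{proj} is \eqref{lin} with $V=pu^{p-1}$, so the implicit function theorem gives the $C^1$ dependence.
\end{proof}

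Testing \eqref{proj} with $u_X$ gives
\begin{equation}\label{neh}
J(u_X)=\Big(\frac12-\frac1{p+1}\Big)\int_Du_X^{p+1}.
\end{equation}
We define the interaction energy, and the cost of adding a point, by
\[
E(X)=I\cdot\#X-J(u_X),\qquad E(x|X)=E(X\cup\{x\})-E(X).
\]
For $D=\R^n$ we write $E_\infty$. By uniqueness, $E_\infty$ is invariant under isometries.

\section{The energy of one additional spike}

Put $\beta=\min\{2,\frac{p+1}2\}$, so that $1<\beta<p$. Fix $\sigma\in(\frac34,1)$ and $\xi>0$ with $\beta\sigma>1+\xi$. From now on, \emph{admissible} means $R_0$-admissible for a large constant $R_0=R_0(n,p)$. We begin with a single spike.

\begin{lemma}\label{one}
Let $\{x\}$ be admissible in $D=\Omega/\ve$, and let $t=2\dist(x,\partial D)$. Then
\[
ct^{1-n}e^{-t}\le E(\{x\})\le Ct^ne^{-\sigma t},\qquad\int_D|u_{\{x\}}-w_x|\le Ct^ne^{-\sigma t/2}.
\]
\end{lemma}

\begin{proof}
The function $\psi=u_{\{x\}}-w_x$ solves \eqref{lin} with $f=0$, $b=0$, $g=-\partial_\nu w_x$, and with $V$ a difference quotient of the $p$-th power. Proposition \ref{plin} gives
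\[
|\psi(z)|\le C\exp\big(-\sigma\max\{|z-x|,\,t-|z-x|\}\big).
\]
This yields the $L^1$ bound, and also $\int_D(w_x^{p-1}\psi^2+|\psi|^{p+1})\le Ct^ne^{-\beta\sigma t}$. Testing the equation with $\psi$ and expanding $J$, we find, up to errors $O(e^{-(1+\xi)t})$,
\[
\|\psi\|_{H^1(D)}^2=-\int_{\partial D}\psi\,\partial_\nu w_x,\qquad
J(w_x+\psi)=J(w_x)+\int_{\partial D}\psi\,\partial_\nu w_x+\frac12\|\psi\|_{H^1(D)}^2 .
\]
Therefore
\[
E(\{x\})=\frac12\|w_x\|_{H^1(\R^n\setminus D)}^2+\frac12\|\psi\|_{H^1(D)}^2+O(e^{-(1+\xi)t}).
\]
The first term and the boundary integral are $O(t^ne^{-\sigma t})$, which gives the upper bound. For the lower bound, integrate $w_x^2$ over the exterior unit ball tangent to $\partial D$ at a point nearest to $x$.
\end{proof}

\begin{lemma}\label{two}
Let $X\cup\{x\}$ be admissible, with $x\notin X\ne\emptyset$, and let $r=d_X(x)$. Put $u=u_X$, $v=u_{\{x\}}$, and let $\tilde c$ be the multipliers of $\tilde u=u_{X\cup\{x\}}$. Then
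\begin{equation}\label{inc}
E(x|X)=E(\{x\})+\int_D\Big(u^p+\sum_{y\in X}\tilde c_y\cdot Z_y\Big)v+O(e^{-(1+\xi)r}).
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega(z)=\exp(-\frac{\beta\sigma}2\max\{r,|z-x|\})$. Since $d_X(z)+|z-x|\ge\max\{r,|z-x|\}$, estimate \eqref{decay} gives $(uv)^{\beta/2}\le C\omega$. Also $\int\omega^2\le Ce^{-(1+\xi)r}$. Taylor expansion about the larger of $u$ and $v$ gives
\begin{gather}
|(u+v)^p-u^p-v^p|\le C(uv)^{\beta/2},\label{el1}\\
\Big|\frac{(u+v)^{p+1}-u^{p+1}-v^{p+1}}{p+1}-u^pv-uv^p\Big|\le C(uv)^\beta.\label{el2}
\end{gather}

Let $c_y$, $y\in X$, be the multipliers of $u$, and $c_x$ that of $v$. The function $\varphi=\tilde u-u-v$ solves \eqref{lin} for $X\cup\{x\}$ with multipliers $\tilde c-c$. Here $V$ is the difference quotient of the $p$-th power between $\tilde u$ and $u+v$, and
\[
f=(u+v)^p-u^p-v^p,\qquad g=0,\qquad b_y=-\int vZ_y,\qquad b_x=-\int uZ_x .
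\]
By \eqref{el1} and \eqref{decay}, these data are $O(\omega)$. Hence $\|\varphi\|_\omega+\|\tilde c-c\|_\omega\le C$, and testing with $\varphi$ gives $\|\varphi\|_{H^1}^2\le C\int\omega^2$. Up to errors $O(\int\omega^2)$ we therefore have
\begin{align*}
J(\tilde u)-J(u+v)&=J'(\tilde u)\varphi=-\sum_{y\in X}\tilde c_y\cdot\int vZ_y-\tilde c_x\cdot\int uZ_x,\\
J(u+v)-J(u)-J(v)&=-\int u^pv+c_x\cdot\int uZ_x .
\end{align*}
The second line uses \eqref{el2} and the equation for $v$ tested with $u$. Since $(c_x-\tilde c_x)\cdot\int uZ_x=O(\omega(x)^2)$, adding the two lines proves \eqref{inc}.
\end{proof}

\begin{proposition}\label{cost}
Let $X\cup\{x\}$ be admissible, $x\notin X$, and $s=s(X\cup\{x\})$. After decreasing $\xi$, the following hold.

{\rm(a)} $-Ce^{-(1+\xi)s}\le E(x|X)\le C$.

{\rm(b)} If the least of the numbers \eqref{sX} for $X\cup\{x\}$ involves $x$, then $E(x|X)\ge cs^{-2n}e^{-s}$.

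{\rm(c)} If $d_X(x)\ge r\ge1$ and $\dist(x,\partial D)\ge2r$, then $E(x|X)\le Cr^ne^{-r}$.

{\rm(d)} If $D=\R^n$, then $E_\infty(x|X)=\sum_{y\in X}\Psi(|x-y|)+O(e^{-(1+\xi)s})$.
\end{proposition}

\begin{proof}
By \eqref{small}, the integral in \eqref{inc} equals $(1+O(e^{-s/4}))\int u^pv$, and so it is positive. As $p\sigma>1$, we have $u^p\le Ce^{-d_X}$. If $d_X(x)\ge r\ge1$, then
\begin{equation}\label{conv}
\int e^{-d_X}w_x\le C\int e^{-\max\{r,|z-x|\}}dz\le Cr^ne^{-r}.
\end{equation}
Now (a) and (c) follow from Lemmas \ref{one} and \ref{two}. So does (b) when $s=2\dist(x,\partial D)-4$.

Suppose instead that $s=|x-y|$ with $y\in X$. The balls of radius $s/2+2$ about $x$ and $y$ lie in $D$. We have $-\Delta v+v\ge0$ and $v\ge c$ on $B_1(x)$. Comparison with a small multiple of $K(|\cdot-x|)-K(s/2+2)$ gives $v\ge cK(s/2)$ on the unit ball about the midpoint $(x+y)/2$. For $z\in B_1(y)$, the sphere about $z$ through the midpoint has radius $r'\le s/2+1$ and bounds a ball in $D$. By the mean value inequality for supersolutions, $v(z)$ is at least $e^{-r'}$ times the mean of $v$ on this sphere. Thus $v\ge cs^{-2n}e^{-s}$ on $B_1(y)$, where $u\ge c$. This proves (b).

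In $\R^n$ we have $v=w_x$ and $E_\infty(\{x\})=0$. Moreover
\[
\Big|u^p-\sum_{y\in X}w_y^p\Big|\le C\min\{e^{-s/4},e^{-p\sigma d_X}\}\le Ce^{-cs}e^{-d_X}.
\]
So (d) follows from \eqref{inc} and \eqref{conv}.
\end{proof}

\section{The reduced problem: maximization and repacking}

Let $D=\Omega/\ve$, and let $\Lambda_k$ be the compact set of admissible configurations of $k$ points. We maximize $J(u_X)$ over $\Lambda_k$; that is, we minimize $E$. The natural spacing is
\[
\rho=(d_n|D|/k)^{1/n},
\]
which is large when $\delta$ in \eqref{range} is small.

\begin{proposition}\label{pmax}
If $\rho\ge\rho_0(n,p)$ and $\ve<\ve_0$, then $\Lambda_k\ne\emptyset$, and every minimizer $X$ of $E$ on $\Lambda_k$ satisfies
\begin{gather}
s(X)\ge\min\{\rho/8,\ c_\Omega/\ve\}>R_0,\label{s1}\\
s(X)\ge\rho\big(1-C_\Omega k^{-\frac1{2n}}\big)-C\log\rho.\label{s2}
\end{gather}
\end{proposition}

\begin{proof}
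\emph{Step 1: moving one point.} Let $r=\min\{\rho/4,2c_\Omega/\ve\}$. Since $d_n|B_1|\le2^n$, any $k$ balls of radius $r$ have total volume at most $|D|/4$. For small $c_\Omega$, the points of $D$ within $2r$ of $\partial D$ have volume at most $|D|/2$. So to any configuration of fewer than $k$ points we can add a point as in Proposition \ref{cost}(c). In particular $\Lambda_k\neq\emptyset$.

Let $X$ be a minimizer and $s=s(X)$. Remove a point $x$ involved in the minimum defining $s$, and add a point as above. Minimality and Proposition \ref{cost}(b),(c) give $cs^{-2n}e^{-s}\le Cr^ne^{-r}$. Hence $s\ge r/2$, which is \eqref{s1}.

\emph{Step 2: repacking a cube.} By enlarging $C_\Omega$ we may assume that $k$ is large in terms of $\Omega$. Then $\ve\rho=(d_n|\Omega|/k)^{1/n}$ is small, and $s\ge\rho/8$. We may also assume $s\le\rho$.

Put $L=\min\{\rho,k^{1/(2n)}\}$. The cubes of a grid of side $L\rho$ that lie in $D$ cover all but a fraction $C_\Omega L\rho\ve\le C_\Omega k^{-1/(2n)}$ of $D$. One of them therefore contains
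\[
m\le d_nL^n\big(1+C_\Omega k^{-\frac1{2n}}\big)\le C\rho^n
\]
points of $X\setminus\{x\}$. By Lemma \ref{pack}, the concentric cube of side $(L-4)\rho$ contains an $r$-separated set of $m+1$ points, where now
\[
r=\rho\big(1-C/L-C_\Omega k^{-\frac1{2n}}\big)\in[\rho/2,\rho].
\]

Remove $x$, then remove the $m$ old points one at a time, and then insert the $m+1$ new ones. Removal does not decrease $s(\cdot)$, and the new points are at distance at least $2\rho$ from the complement of the larger cube. All these configurations are admissible. By minimality and parts (b), (a), (c) of Proposition \ref{cost},
\[
0\le-cs^{-2n}e^{-s}+C\rho^ne^{-(1+\xi)s}+C\rho^{2n}e^{-r}.
\]
Since $\rho/8\le s\le\rho$, the first term absorbs the second. Thus $s\ge r-C\log\rho$, and \eqref{s2} follows.
\end{proof}

\section{Proof of Theorem \ref{t1}}

Let $X$ be a minimizer and $u=u_X$. By \eqref{s1}, $X$ is interior to $\Lambda_k$. Differentiate $J(u_X)$ and the constraints in \eqref{proj} with respect to the $j$-th coordinate of one point $x\in X$. This gives
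\[
0=\sum_{y\in X}c_y\cdot\int\frac{\partial u_X}{\partial x_j}Z_y=c_x\cdot\int u\,\partial_jZ_x .
\]
By \eqref{kap} and \eqref{small}, the matrix $\int u\,\nabla Z_x$ is close to $-\kappa\,\mathrm{Id}$. Hence $c_x=0$ for every $x$, and $u$ solves \eqref{pp}.

At a local maximum point in $\overline D$ we have $\nabla u=0$ and $D^2u\le0$; on the boundary this uses the Neumann condition. So $u\ge1$ there, and by \eqref{decay} the point lies in $B_T(x)$ for some $x\in X$ and a fixed $T$. By \eqref{small} and interior estimates, $u$ is $C^2$-close to $w_x$ in $B_T(x)$. Since $w'<0$ and $w''(0)<0$, the function $u$ has exactly one critical point in this ball. It is a strict local maximum and lies in $B_1(x)$.

Thus $u_{\ve,k}=u(\cdot/\ve)$ has exactly $k$ local maximum points. Since $\rho=(d_n/\theta)^{1/n}$, estimate \eqref{sep} follows from \eqref{s2}.\qed

\begin{proof}[Proof of Corollary \ref{c1}]
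The upper bound is in Lemma \ref{pack}. For the lower bound, let $k$ be such that $\rho\ge R+C'\log R$, with $C'$ large. If $C_\Omega k^{-1/(2n)}\le1/R$, then \eqref{s2} gives $s(X)\ge R+2$. For the finitely many other $k$, the same follows from \eqref{s1} when $\ve$ is small.
\end{proof}

\section{A local expansion of the reduced energy}

We now write $E_\infty$ as a sum of pair interactions and of local remainders that are small in $C^2$, uniformly in the number of points.

\begin{lemma}\label{local}
Let $X$ and $X'$ be admissible in $D$ and $D'$. Suppose that $B_T(z)\subset D\cap D'$ and $X\cap B_T(z)=X'\cap B_T(z)$. Then
\[
|u_X-u_{X'}|(z)+|\nabla u_X-\nabla u_{X'}|(z)\le Ce^{-T/4},
\]
and $|c_z-c'_z|\le Ce^{-T/4}$ if $z\in X$.
\end{lemma}

\begin{proof}
We may assume that $T$ is large. Let $\chi$ be a cutoff equal to $1$ on $B_{T/2}(z)$ and supported in $B_{T/2+1}(z)$. Then $\chi(u_X-u_{X'})$ solves \eqref{lin} in $\R^n$ for $X\cap B_T(z)$, with multipliers $c-c'$. Here we take for $V$ the difference quotient on the support of $\chi$, and $pW^{p-1}$ elsewhere. The data $f$ and $b$ are bounded and vanish in $B_{T/2-1}(z)$. Apply Proposition \ref{plin} with $\omega=e^{|\cdot-z|/2-T/4}$, and then the interior gradient estimate.
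\end{proof}

We record two consequences of this lemma, \eqref{decay} and \eqref{neh}. First, let $A$ be a large dilate of $\Omega$ or of a cube. Let $S_i\subset A$ be disjoint cubes with sides at least $L\ge1$, and let $X\subset A$ be $R_0$-separated. On $S_i$, the difference $u_X-u_{X\cap S_i}$ decays exponentially with the distance to $\partial S_i$. Outside $S_i$, so does $u_{X\cap S_i}$. Hence
\begin{equation}\label{add}
\Big|E_\infty(X)-\sum_iE_\infty(X\cap S_i)\Big|\le C\Big(\frac{|A|}L+\Big|A\setminus\bigcup_iS_i\Big|+|\partial A|\Big).
\end{equation}
If $A=D$ and $X$ is admissible in $D$, the same holds with $E(X)$ in place of $E_\infty(X)$.

Second, suppose that $Y\cup\{x\}$ and $Y'\cup\{x\}$ are admissible in $\R^n$ and agree in $B_T(x)$. Then
\begin{equation}\label{loc2}
|E_\infty(x|Y)-E_\infty(x|Y')|\le Ce^{-T/9}.
\end{equation}
Indeed, in \eqref{neh} we compare $Y$ with $Y'$ on $B_{T/2}(x)$, with and without the point $x$. Outside that ball we use $|u_{Y\cup\{x\}}-u_Y|\le Ce^{-|\cdot-x|/4}$ and the same bound for $Y'$.

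\begin{lemma}\label{smooth}
The maps $Y\mapsto u_Y$ and $E_\infty$ are smooth on admissible configurations in $\R^n$. Let the points of $Y$ move along lines $y+th_y$ with $|h_y|\le1$. For each $m\ge1$ there are $R_m,C_m$ such that $|\partial_t^mE_\infty|\le C_m\#Y$ whenever the configuration is $R_m$-separated.
\end{lemma}

\begin{proof}
We have $u_Y=K*(u_Y^p+\sum c_y\cdot Z_y)$. By \eqref{small}, \eqref{decay} and $p\sigma>1$, it follows that $cw_y\le u_Y\le C(Y)w$ for each $y\in Y$. So $u_Y$ is interior to the positive cone in the space of continuous functions with norm $\sup|\phi|/w$. There the map $u\mapsto K*u^p$ is smooth, since $K*w^p=w$, and its derivative is compact. Proposition \ref{plin} and the implicit function theorem give smoothness.

Let $\omega=e^{-\sigma'd_Y}$, with $\sigma'<1$ to be chosen. We show by induction that $\|\partial_t^ju\|_\omega+\max|\partial_t^jc_y|\le C$ for $j\le m$. The function $\partial_t^ju$ solves \eqref{lin} with $V=pu^{p-1}$. By induction, the data that come from differentiating the $Z_y$ are bounded, and they are supported in $\{d_Y\le1\}$. The other terms are multiples of
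\[
u^{p-i}\,\partial_t^{j_1}u\cdots\partial_t^{j_i}u,\qquad2\le i\le m,\quad j_1,\dots,j_i<j .
\]
If $i\le p$, such a term is $O(\omega)$. If $i>p$, we use $u\ge ce^{-d_Y/\sigma'}$ to bound it by $C\exp(-(i\sigma'-\frac{i-p}{\sigma'})d_Y)$. The rate tends to $p>1$ as $\sigma'\to1$, so this is also $O(\omega)$ for a suitable $\sigma'=\sigma'(m,p)$. Proposition \ref{plin} completes the induction. The same bounds give $|\partial_t^m(u^{p+1})|\le C\omega$. We conclude by \eqref{neh}, because $\int\omega\le C\#Y$.
\end{proof}

Let $\rho$ be a large parameter. Put $\Psi_\rho(r)=\Psi(r)\chi(r/\rho)$, where $0\le\chi\le1$ is smooth, equals $1$ on $[0,1.3]$ and vanishes on $[1.4,\infty)$. For $x\in Y$, let $\bar E(x,Y)$ be the mean of $E_\infty(x|\{y:y\prec x\})$ over all linear orders $\prec$ of $Y$. This is the Shapley value \cite{Sh}. Define
\[
\cR(x,Y)=\bar E(x,Y)-\frac12\sum_{y\in Y\setminus\{x\}}\Psi_\rho(|x-y|).
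\]
Then $\cR$ is invariant under isometries, $\cR(x,\{x\})=0$, and
\begin{equation}\label{dec}
E_\infty(Y)=\sum_{\{x,y\}\subset Y}\Psi_\rho(|x-y|)+\sum_{x\in Y}\cR(x,Y),
\end{equation}
where the first sum is over unordered pairs of distinct points.

\begin{proposition}\label{pexp}
There are $\eta,\xi_1\in(0,\frac1{16})$ such that the following holds for large $\rho$, with $\alpha_j=e^{-(1+\xi_1)\rho-j}$. Let $Y$ be finite and $(1-\eta)\rho$-separated. Let $j\ge1$ and $x\in Y'\subset Y$, and suppose that $Y\cap B_{(j-1)\rho/2}(x)\subset Y'$. Move the points along lines $y+th_y$ with $|h_y|\le1$, and let $g(t)$ be the resulting value of $\cR(x,Y)-\cR(x,Y')$. Then $|g|\le\alpha_j$ on $[-1,1]$. If $Y\subset B_{2j\rho}(x)$, then also $|g'|,|g''|\le\alpha_j$ on $[-1,1]$.
\end{proposition}

\begin{proof}
Choose $\eta,\xi_1$ with $(1+\xi)(1-2\eta)\ge1+4\xi_1$. Each $y$ precedes $x$ in half of the orders, so Proposition \ref{cost}(d) gives $|g|\le Ce^{-(1+4\xi_1)\rho}$.

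We also have $|g|\le Ce^{-j\rho/25}$. For $j\le4$ this is weaker than the previous bound. For $j\ge5$ the pair terms cancel, and we apply \eqref{loc2}, noting that a uniformly random order of $Y$ induces one of $Y'$. A weighted geometric mean of the two bounds gives
\[
|g|\le e^{-(1+2\xi_1)\rho-3j}.
\]

If $Y\subset B_{2j\rho}(x)$, then $|g^{(m)}|\le C_mj^n$ by Lemma \ref{smooth}. Fix $m\ge6$ with $(1+2\xi_1)(1-2/m)>1+\xi_1$. The interpolation inequality
\[
\|g^{(i)}\|_\infty\le C\|g\|_\infty^{1-i/m}\big(\|g\|_\infty+\|g^{(m)}\|_\infty\big)^{i/m}
\]
on $[-1,1]$, for $i=1,2$, finishes the proof.
\end{proof}

\begin{corollary}\label{dil}
Let $Y$ be finite and $(1-\eta/2)\rho$-separated. For $|t|\le1/\rho$, the function
\[
E_\infty((1+t)Y)-\sum_{\{x,y\}\subset Y}\Psi_\rho((1+t)|x-y|)
\]
and its first two derivatives in $t$ are bounded by $C\rho^2e^{-(1+\xi_1)\rho}\#Y$.
\end{corollary}

\begin{proof}
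Fix $t$ and $x\in(1+t)Y$. Put $Y_0=\{x\}$ and $Y_j=(1+t)Y\cap B_{j\rho}(x)$, and write the remainder at $x$ as the sum of the differences $\cR(x,Y_j)-\cR(x,Y_{j-1})$. Relative to $x$, the points of $Y_j$ move with speed at most $2j\rho$. So the $j$-th term and its two derivatives are $O(j^2\rho^2\alpha_j)$. Now sum over $j$ and $x$.
\end{proof}

\section{Proof of Theorem \ref{t2}}

From now on $X$ denotes the minimizer in $D=\Omega/\ve$ that defines $u_{\ve,k}$. For $\theta\ge0$ put
\[
\cE(\theta)=\inf\ \liminf_{j\to\infty}\frac{E_\infty(Y_j)}{|S_j|}.
\]
The infimum is over sequences of cubes $S_j$ with $|S_j|\to\infty$ and of $R_0$-separated sets $Y_j\subset S_j$ with $\#Y_j/|S_j|\to\theta$. By Proposition \ref{cost}(a), $\cE$ is finite on $[0,R_0^{-n}]$. It depends only on $n$ and $p$.

\begin{lemma}\label{thermo}
The function $\cE$ is convex. For small $\theta>0$ the following hold.

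{\rm(a)} Let $A$ be $\Omega$ or a cube. If $t\to\infty$, the sets $Y_t\subset tA$ are $R_0$-separated, and $\#Y_t/|tA|\to\theta$, then $\liminf E_\infty(Y_t)/|tA|\ge\cE(\theta)$.

{\rm(b)} If $\ve\to0$ and $k/|D|\to\theta$, then $E(X)/|D|$ and $E_\infty(X)/|D|$ both tend to $\cE(\theta)$.
\end{lemma}

\begin{proof}
Take a nearly optimal configuration in a cube of large side $L$, and delete the points within $R_0$ of the faces. By Proposition \ref{cost}(a), this changes the density and the energy per volume by $O(1/L)$. Copies of the result can be placed side by side. Tiling two parts of a much larger cube with such blocks, for two densities, proves convexity by \eqref{add}. Hence $\cE$ is continuous on $(0,R_0^{-n})$.

For a cube, (a) is the definition. For $\Omega$, cover all but a small part by finitely many disjoint cubes, pass to a subsequence along which their densities converge, and use \eqref{add} and convexity.

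For (b), tile $D$ by blocks, up to a boundary layer. Correct the number of points to $k$ by deleting points, or by adding them as in Step 1 of Proposition \ref{pmax}. This involves an arbitrarily small multiple of $|D|$ points, each at bounded cost. So $\limsup E(X)/|D|\le\cE(\theta)$. By \eqref{add}, $E(X)-E_\infty(X)=o(|D|)$, and (a) gives the lower bound.
\end{proof}

The next lemma says that $\cE$ is strictly convex at most densities.

\begin{lemma}\label{strict}
There is $\theta_0>0$ such that $\cE\in C^1(0,\theta_0)$ and $\cE'(0+)=0$. Any interval that contains a point $\theta\in(0,\theta_0)$, and on which $\cE$ is affine, has length at most $C\theta^{1+2/n}|\log\theta|$. The union $\cB$ of the open subintervals of $(0,\theta_0)$ on which $\cE$ is affine satisfies \eqref{thin} for $t<\theta_0$.
\end{lemma}

\begin{proof}
Write $\theta=d_n\rho^{-n}$ and $H(\rho)=\cE(\theta)/\theta$. Fix a large $\rho$, take minimizers $X$ with $k/|D|\to\theta$, and put
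\[
F_\ve(\tau)=\frac1kE_\infty\Big(\frac\tau\rho X\Big),\qquad|\tau-\rho|\le1 .
\]
By Lemma \ref{thermo},
\begin{equation}\label{touch}
\liminf F_\ve(\tau)\ge H(\tau),\qquad F_\ve(\rho)\to H(\rho).
\end{equation}

For small $\ve$, the set $X$ is $(\rho-C\log\rho)$-separated by \eqref{s2}. The points with no other point within distance $\rho+1$ form a $(\rho+1)$-separated set. By Lemma \ref{pack}, at least $ck/\rho$ pairs are therefore at distance at most $\rho+1$.

Let $F^0(\tau)=k^{-1}\sum\Psi(\tau r/\rho)$, where the sum is over the pairs of $X$ at distance $r\le\rho+8\log\rho$. Then $c\Psi(\rho)/\rho\le F^0\le Ce^{-\rho/2}$. By \eqref{Psi} and Corollary \ref{dil}, $F_\ve-F^0$ and its first two derivatives are $O(\rho^{-8}\Psi(\rho))$.

Every term of $F^0$ has $r=\rho+O(\log\rho)$. By \eqref{Psi}, its logarithm has first derivative $-1+O(\log\rho/\rho)$ and second derivative $O(\rho^{-2})$. Now $(\log F^0)'$ is a weighted mean of these first derivatives, and $(\log F^0)''$ is their weighted variance plus the weighted mean of the second derivatives. Hence
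\begin{equation}\label{logF}
(\log F_\ve)'=-1+O\Big(\frac{\log\rho}\rho\Big),\qquad|(\log F_\ve)''|\le C\frac{\log^2\rho}{\rho^2}.
\end{equation}

In particular $0<H\le Ce^{-\rho/2}$. Put $G=\log H$. By \eqref{touch} and \eqref{logF}, there is a number $q=-1+O(\log\rho/\rho)$ such that
\begin{equation}\label{semi}
G(\tau)\le G(\rho)+q(\tau-\rho)+C\frac{\log^2\rho}{\rho^2}(\tau-\rho)^2\qquad(|\tau-\rho|\le1).
\end{equation}
So the convex function $\cE$ is touched from above by a smooth function at every small $\theta>0$. It is therefore $C^1$, and $G'(\rho)=q$. Also $\cE'=H\cdot(1-\rho G'/n)\to0$ as $\theta\to0$.

Adding \eqref{semi} to the same inequality with $\rho$ and $\tau$ exchanged, we see that
\[
\tau\mapsto G'(\tau)-C\rho^{-2}(\log\rho)^2\,\tau
\]
is nonincreasing on $[\rho,2\rho]$. Its total decrease there is at most $C\log^2\rho/\rho$.

Where $\cE$ is affine, $H$ is an affine function of $\rho^n$. There $H''=(n-1)H'/\rho<0$, and so $G''\le-(G')^2\le-\frac12$. Thus the intervals of affinity occupy measure at most $C\log^2\rho/\rho$ in $[\rho,2\rho]$. Since $G'=-1+O(\log\rho/\rho)$, each of them has length at most $C\log\rho/\rho$. We return to the variable $\theta$ by $|d\theta|=n\theta\,d\rho/\rho$ and sum over dyadic ranges of $\rho$.
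\end{proof}

\noindent{\bf Proof of Theorem \ref{t2}.} Take $\delta<\theta_0/2$, and set
\[
M(\theta)=n\big(I-\cE'(\theta)\big),\qquad M(0)=nI .
\]
For small $\delta$ this function is positive and continuous on $[0,\delta]$. Recall that each $Q_i$ is within $\ve$ of the corresponding point of $\ve X$.

\emph{Step 1: the case $\theta=0$.} By \eqref{sep} and Lemma \ref{pack}, any limit of $k^{-1}\sum\delta_{Q_i}$ is at most $dx/|\Omega|$. It is a probability measure on $\overline\Omega$, so equality holds. Since $s(X)\to\infty$, we have $\int_{B_T(x)}|\nabla u_X|^2\to\int_{B_T}|\nabla w|^2$ uniformly in $x\in X$. By \eqref{decay}, the set $\{d_X>T\}$ contributes at most $Cke^{-T}$. This proves \eqref{hom}.

\emph{Step 2: the counting measure for $\theta>0$.} By separation, along a subsequence $\ve^n\sum_{x\in X}\delta_{\ve x}\rightharpoonup\theta\mu\,dx$, where $\mu$ is bounded and has mean $1$. For a cube $S\subset\Omega$, let $\theta_S$ be the mean of $\theta\mu$ on $S$, and let $Y_S=X\cap(S/\ve)$. Let $\cL$ be the affine function tangent to $\cE$ at $\theta$. Then
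\[
\liminf\ve^nE_\infty(Y_S)\ge|S|\cE(\theta_S)\ge|S|\cL(\theta_S).
\]
Complete $S$ to a finite family of disjoint cubes $S_i$ that covers $\Omega$ up to measure $\gamma$. By \eqref{add} and Lemma \ref{thermo}(b),
\[
\limsup\sum_i\ve^nE_\infty(Y_{S_i})\le|\Omega|\cL(\theta)+C\gamma\le\sum_i|S_i|\cL(\theta_{S_i})+C\gamma .
\]
As $\gamma$ is arbitrary, it follows that
\begin{equation}\label{opt}
\ve^nE_\infty(Y_S)\to|S|\cE(\theta_S),\qquad\cE(\theta_S)=\cL(\theta_S).
\end{equation}
So $\theta\mu$ takes its values almost everywhere in the interval $\{\cE=\cL\}$. Lemma \ref{strict} gives the bound on $\mu-1$. If $\theta\notin\cB$, then the mean value $\theta$ is an endpoint of this interval, and so $\mu\equiv1$.

\emph{Step 3: the energy measure for $\theta>0$.} Fix $S$, and put $Y=Y_S$ and
\[
\Phi_\ve(t)=\ve^n|S|^{-1}E_\infty((1+t)Y).
\]
For small $|t|$ we have $\liminf\Phi_\ve(t)\ge(1+t)^n\cE((1+t)^{-n}\theta_S)$, and $\Phi_\ve(0)\to\cE(\theta_S)$ by \eqref{opt}. By Corollary \ref{dil}, $\Phi_\ve''$ is bounded uniformly in $\ve$. Since $\cE'(\theta_S)=\cE'(\theta)$, we obtain
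\begin{equation}\label{der}
\Phi_\ve'(0)\to n\cE(\theta_S)-n\theta_S\cE'(\theta).
\end{equation}

Next put $v_t(z)=u_{(1+t)Y}((1+t)z)$. Then
\[
J(u_{(1+t)Y})=\frac{(1+t)^{n-2}}2\int|\nabla v_t|^2+(1+t)^n\int\Big(\frac{v_t^2}2-\frac{v_t^{p+1}}{p+1}\Big).
\]
Differentiating the constraint $\int v_t(z)\nabla\zeta((1+t)(z-y))\,dz=0$ shows that $\int\partial_tv_t\,Z_y=O(1)$ at $t=0$. Hence
\begin{equation}\label{vir}
\frac d{dt}\Big|_{t=0}J(u_{(1+t)Y})=nJ(u_Y)-\int|\nabla u_Y|^2+O\Big(\sum_{y\in Y}|c_y|\Big),
\end{equation}
where $c_y$ are the multipliers of $u_Y$ in $\R^n$.

The multipliers of $u_X$ vanish. So Lemma \ref{local} gives $\sum|c_y|=o(\ve^{-n})$, and also $\int|\nabla u_Y|^2=\int_{S/\ve}|\nabla u_X|^2+o(\ve^{-n})$. Combining \eqref{opt}, \eqref{der} and \eqref{vir}, we find
\[
\frac1{|S|}\int_S\ve^2|\nabla u_{\ve,k}|^2\to n\big(I\theta_S-\cE(\theta_S)\big)+n\cE(\theta_S)-n\theta_S\cE'(\theta)=M(\theta)\theta_S .
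\]
Since $\ve|\nabla u_{\ve,k}|$ is bounded and $S$ is arbitrary, \eqref{hom} follows.\qed

\section{Proof of Theorem \ref{t3}}

Let $n=2$ and $\theta>0$, and define $\rho$ by $\frac{\sqrt3}2\rho^2=1/\theta$. Let $\HH$ be the hexagonal lattice whose shortest vectors $z_1,\dots,z_6$ have length $\rho$. Let $\HH_j$ be the set of sums of at most $j$ of these vectors, with repetition allowed.

Let $Y$ be finite and $(1-\eta)\rho$-separated. Two points of $Y$ are \emph{neighbors}, and form an \emph{edge} $a$, if their distance is less than $3\rho/2$. We write the length of the edge as $\rho+t_a$. If $x$ has exactly six neighbors $y_i$, put
\[
\lambda(x)=\min\Big\{1,\ \min\max_i|y_i-x-Oz_i|\Big\},
\]
where the inner minimum is over rotations $O$ and labelings of the neighbors. Otherwise put $\lambda(x)=1$. Let $t(x)=\sum_{a\ni x}t_a$ if $\lambda(x)<1$, and $t(x)=0$ otherwise. The total defect of $Y$ is
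\[
\cD(Y)=\sum_{x\in Y}\lambda(x)^2 .
\]

We first show that, up to a small multiple of the defect, the remainder in \eqref{dec} is an affine function of the edge lengths.

\begin{lemma}\label{resum}
There are numbers $\cR_0$ and $b$, independent of $Y$, with $|b|\le Ce^{-(1+\xi_1)\rho}$ and
\[
\Big|\sum_{x\in Y}\big(\cR(x,Y)-\cR_0-b\,t(x)\big)\Big|\le Ce^{-(1+\xi_1)\rho}\,\cD(Y).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: local charts.} Fix a small absolute constant $\gamma_1$. For $j\ge1$, call $x$ \emph{$j$-regular} if
\[
\lambda_j(x):=\max\{\lambda(y):y\in Y\cap B_{2j\rho}(x)\}\le\gamma_1j^{-2}.
\]
At most $Cj^6\cD(Y)$ points are not $j$-regular.

Let $x$ be $j$-regular. The reference hexagons at the two ends of an edge both fit that edge, so their orientations differ by at most $C\lambda_j(x)/\rho$. Following lattice paths of at most $j$ steps, we find a rotation $O$ and points
\[
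x+O(z+h_z)\in Y\quad(z\in\HH_j),\qquad h_0=0,\qquad\|h\|_\infty\le Cj^2\lambda_j(x)\le1 .
\]
By separation, these points do not depend on the path. They form the set $Y_j(x)$ of points joined to $x$ by at most $j$ edges, and this chart is an isomorphism of graphs. Every point of $B_{j\rho/2}(x)$ is within $\rho/\sqrt3+1$ of $Y_j(x)$. By separation again, $Y\cap B_{j\rho/2}(x)\subset Y_j(x)$.

Put $Y_0(x)=\{x\}$, and let $j(x)$ be the largest $j$ for which $x$ is $j$-regular, or $0$ if there is none. By Proposition \ref{pexp},
\begin{equation}\label{tel}
\cR(x,Y)=\sum_{j=1}^{j(x)}\big[\cR(x,Y_j(x))-\cR(x,Y_{j-1}(x))\big]+O(\alpha_{j(x)+1}).
\end{equation}
The sum of these errors over $x$ is at most $C\sum_jj^6\alpha_j\cD(Y)$.

\emph{Step 2: linearization.} For a displacement $h$ of $\HH_j$ with $\|h\|_\infty\le1$, let $\Gamma_j(h)$ be the value of $\cR(0,\HH_j)-\cR(0,\HH_{j-1})$ after the displacement. The $j$-th bracket in \eqref{tel} equals $\Gamma_j(h)$ for the chart above. Proposition \ref{pexp} gives
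\[
|\Gamma_j'(0)h|\le\alpha_j\|h\|_\infty,\qquad|\Gamma_j(h)-\Gamma_j(0)-\Gamma_j'(0)h|\le\alpha_j\|h\|_\infty^2 .
\]

For an edge $a$ of $\HH_j$, let $l_a(h)$ be the linearized change of its length. On each lattice triangle, $h$ is within $C\max|l_a(h)|$ of an infinitesimal rigid motion. Comparing these motions along chains of $O(j)$ adjacent triangles, we see that $h$ is within $Cj^2\max|l_a(h)|$ of a single one. Since $\Gamma_j'(0)$ vanishes on such motions, the Hahn-Banach theorem gives
\[
\Gamma_j'(0)h=\sum_ab_{j,a}\,l_a(h),\qquad\sum_a|b_{j,a}|\le Cj^2\alpha_j .
\]
By averaging, we may take $b_{j,a}$ invariant under the symmetries of the hexagon. The image in $Y$ of the edge $a$ has $t_a=l_a(h)+O(\|h\|_\infty^2)$. So the $j$-th bracket equals
\begin{equation}\label{br}
\Gamma_j(0)+\sum_ab_{j,a}t_a+O\big(j^6\alpha_j\lambda_j(x)^2\big).
\end{equation}
By the invariance, the coefficient of each edge of $Y_j(x)$ does not depend on the chart.

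\emph{Step 3: summation.} Put $b_j=\frac16\sum_ab_{j,a}$, and sum \eqref{br} over the $j$-regular points $x$.

Consider an edge of $Y$ with a $4j$-regular endpoint. All points within $j$ edges of that endpoint are $j$-regular, and their sets $Y_j(x)$ lie in the chart of the endpoint. The total coefficient of the edge is therefore the sum of $b_{j,a}$ over all edges of $\HH_j$ in one of the three lattice directions. By symmetry this equals $2b_j$, which is also its coefficient in $b_j\sum_xt(x)$.

There are at most $Cj^6\cD(Y)$ other edges. Each has coefficient $O(j^4\alpha_j)$ in both sums, and $|t_a|\le2$ if it occurs in either. Also $\sum_x\lambda_j(x)^2\le Cj^2\cD(Y)$. Hence the sum of the $j$-th brackets is
\[
\Gamma_j(0)\,\#Y+b_j\sum_xt(x)+O\big(j^{10}\alpha_j\cD(Y)\big).
\]
The lemma follows with $\cR_0=\sum_j\Gamma_j(0)$ and $b=\sum_jb_j$.
\end{proof}

Let $V_x$ be the part of the Voronoi cell of $x\in Y$ that lies in $B_\rho(x)$. Define $P$ by
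\begin{equation}\label{P}
\frac12\Psi'(\rho)+b+\frac{P\rho}{2\sqrt3}=0 .
\end{equation}
By \eqref{Psi}, $P$ is positive and comparable to $\Psi(\rho)/\rho$.

\begin{lemma}\label{vor}
There is $\eta'\in(0,\eta)$ such that, if $\rho$ is large and $Y$ is $(1-\eta')\rho$-separated, then for every $x\in Y$
\[
\frac12\sum_{y\ne x}\Psi_\rho(|x-y|)+b\,t(x)+P\Big(|V_x|-\frac1\theta\Big)\ge3\Psi(\rho)+c\frac{\Psi(\rho)}\rho\lambda(x)^2 .
\]
\end{lemma}

\begin{proof}
Let $\gamma>0$ be a small constant. Suppose first that $x$ has exactly six neighbors, within $\gamma\rho$ of the points $x+Oz_i$ for some $O$. Write their distances from $x$ as $\rho+t_i$ and the angles between them as $\pi/3+\vartheta_i$, so that $\sum\vartheta_i=0$. Then $V_x$ is the hexagon cut out by the six bisectors.

For $t=0$ its area is $\frac{\rho^2}4\sum\tan(\frac\pi6+\frac{\vartheta_i}2)\ge\theta^{-1}+c\rho^2|\vartheta|^2$. The derivative of the area in $t_i$ is half the length of the $i$-th side, which is $\frac\rho{2\sqrt3}+O(|t|+\rho|\vartheta|)$. Thus, with constants independent of $\gamma$,
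\[
|V_x|\ge\frac1\theta+\frac\rho{2\sqrt3}\sum t_i+c\rho^2|\vartheta|^2-C|t|^2 .
\]
By \eqref{Psi}, $\Psi''$ is positive and comparable to $\Psi$ for large $r$. Hence
\[
\Psi(\rho+t_i)\ge\Psi(\rho)+\Psi'(\rho)t_i+c\Psi(\rho)\min\{|t_i|,t_i^2\}.
\]
For $\rho\ge1/\gamma$ we have $Pt_i^2\le C\gamma\Psi(\rho)\min\{|t_i|,t_i^2\}$, so the term $CP|t|^2$ is absorbed once $\gamma$ is fixed small enough.

If $\lambda(x)<1$, the linear terms cancel by \eqref{P}. If $\lambda(x)=1$, they leave an error $O(|b|\rho)=o(\Psi(\rho)/\rho)$. The inequality follows in both cases, because $\lambda(x)^2\le C\sum\min\{|t_i|,t_i^2\}+C\rho^2|\vartheta|^2$.

In the remaining case $\lambda(x)=1$ and $t(x)=0$. We claim that $|V_x|\ge\theta^{-1}+c\rho^2$ if $\eta'$ is small. This suffices, since $P\rho^2\ge c\rho\Psi(\rho)$.

If the claim fails, then after scaling by $1/\rho$ and passing to a limit we get a $1$-separated set and a Voronoi cell $V$ of the origin with $|V\cap B_1|\le\sqrt3/2$. The convex hull of $B_{1/2}$ and a point of $\partial B_1$ has area $\frac{\sqrt3}4+\frac\pi6>\frac{\sqrt3}2$, so $V\subset B_1$. By Fejes T\'oth's inequality \cite[Chapter III]{FT}, a Voronoi cell of a $1$-separated planar set has area at least $\sqrt3/2$, with equality only for the regular hexagon circumscribed about $B_{1/2}$. So the origin has six neighbors forming a regular hexagon of side $1$. By separation, there is no further point at distance less than $\sqrt3$. The approximating configurations then belong to the first case, a contradiction.
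\end{proof}

\noindent{\bf Proof of Theorem \ref{t3}.} The case $\theta=0$ is contained in Theorem \ref{t2}, so let $\theta>0$. Apply \eqref{dec} and Lemma \ref{resum} to the part of $\HH$ in a large square. This gives
\[
\cE(\theta)\le\theta\big(3\Psi(\rho)+\cR_0\big).
\]

If $\delta$ and $\ve$ are small, then the minimizer $X$ is $(1-\eta')\rho$-separated by \eqref{s2}. Its cells $V_x$ do not overlap and lie within $\rho$ of $D$, so $\sum|V_x|\le k/\theta+o(k)$. Sum Lemma \ref{vor} over $X$, and use \eqref{dec} and Lemma \ref{resum}. Since $e^{-(1+\xi_1)\rho}$ is much smaller than $\Psi(\rho)/\rho$, we get
\[
E_\infty(X)\ge k\big(3\Psi(\rho)+\cR_0\big)+c\frac{\Psi(\rho)}\rho\cD(X)-o(k).
\]
By Lemma \ref{thermo}(b), $E_\infty(X)=k\,\cE(\theta)/\theta+o(k)$. Therefore
\begin{equation}\label{nodef}
\cD(X)=o(k).
\end{equation}
In particular, all but $o(k)$ of the cells have area $1/\theta+o(1)$. Counting cells in cubes gives $\mu\le1$ in \eqref{hom}. Since $\mu$ has mean $1$, it follows that $\mu\equiv1$.

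By Lemma \ref{local}, the functions $u_{\HH_j}$ converge locally uniformly to an $\HH$-periodic function $U_\theta$, which solves the projected equation with the same multiplier at every lattice point. The symmetry $z\mapsto-z$ forces this multiplier to vanish. So $U_\theta$ is an even positive solution of $\Delta U-U+U^p=0$. As in Section 7, it has one local maximum point near each lattice point and no others. By symmetry, these are the lattice points themselves.

Fix $j$. By \eqref{nodef}, all but $o(k)$ points $x\in X$ are $j$-regular, have charts with $\|h\|_\infty=o(1)$, and satisfy $B_{j\rho}(x)\subset D$. For these points, Lemma \ref{local} and the continuity of $Y\mapsto u_Y$ give
\[
|u_X(x+Oy)-U_\theta(y)|\le Ce^{-j\rho/16}+o(1)\qquad(|y|\le j\rho/4).
\]
Now let $j\to\infty$ slowly. The maximum of $U_\theta$ at $0$ is strict, so for these $x$ the corresponding maximum point of $u_X$ is $x+o(1)$. Since the solutions are uniformly bounded, \eqref{cry} follows.\qed

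\end{document}
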